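\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\title{\bf Sampling from Log-Concave Distributions over Polytopes\\ with Doubly Logarithmic Dependence on Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an $L$-Lipschitz convex function, given by a value oracle, on a polytope $K\subset\R^d$ that lies in a ball of radius $R$. Known algorithms for sampling from $\pi\propto e^{-f}$ pay a factor polynomial in $LR$ or in $\log(LR)$, even from a warm start. Mangoubi and Vishnoi asked whether this dependence can be removed. We show that the correct dependence is doubly logarithmic and additive. From a single $w$-warm point, one can sample within total variation error $\delta$ using
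$$O(d\log\log(LR))+\poly(d,\log(w/\delta))$$
evaluations of $f$. Conversely, for large $LR$, every algorithm needs $\Omega(d\log\log(LR)/\log d)$ queries from a $3$-warm start, even with a subgradient oracle. We also show that no choice of barrier lets a Dikin walk come close to this bound: a reversible Markov chain that evaluates $f$ fewer than about $d/2$ times per step needs $L^2R^2/\poly(d)$ steps. The upper bound holds because a warm point is nearly a center of symmetry of its own sublevel set. Such a set can be rounded with only $d$ searches for an unknown order of magnitude.
\end{abstract}

\section{Introduction}

The input to the problem studied here is a bounded polytope $K=\{\theta\in\R^d: A\theta\le b\}$ with $m$ inequalities, together with an oracle for the value of a convex function $f:K\to\R$. The goal is a sample from the density $\pi\propto e^{-f}$ on $K$. Constrained Bayesian posteriors and the exponential mechanism of differential privacy both have this form.

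The problem is invariant under affine changes of coordinates, so one may hope for algorithms whose cost does not depend on the coordinates either. For $f\equiv 0$ the Dikin walk of Kannan and Narayanan \cite{KN} achieves this. From a warm start, its running time depends on $m$ and $d$, but not on how thin or skewed $K$ is. The number of iterations in this case has since been reduced considerably; see \cite{CK,GSTY}.

For general $f$, the known bounds involve a condition number. Narayanan and Rakhlin \cite{NR} extended the Dikin walk to Lipschitz and smooth $f$. The soft-threshold Dikin walk of Mangoubi and Vishnoi \cite{MV} takes $O((md+dL^2R^2)\log\frac w\delta)$ steps from a $w$-warm start when $f$ is $L$-Lipschitz and $K$ lies in a ball of radius $R$. When $f$ is $\beta$-smooth, $\beta R^2$ replaces $L^2R^2$. Jiang and Chen \cite{JC} refine the smooth case. Kook and Vempala \cite{KV24} avoid these parameters when $f$ comes with a suitable self-concordant barrier for its epigraph, which a value oracle does not provide.

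A second line of work first rounds the target and then samples from it \cite{LV06,KV25,KV26,LPST}. These algorithms apply to every log-concave density, and the best rounding bound is $\widetilde O(d^3)$ evaluations \cite{LPST}. The notation hides a multiplicative factor that is polylogarithmic in the aspect ratio, and hence in $LR$.

Without a warm start, a logarithm is unavoidable. Chewi, de Dios Pont, Li, Lu and Narayanan \cite{CDLLN} prove that $\Omega(\log\kappa)$ queries are needed for condition number $\kappa$ already in dimension two, even when the mode is known. Dimension one is exceptional: there, Chewi, Gerber, Lu, Le Gouic and Rigollet \cite{CGLLR} show that the complexity is $\Theta(\log\log\kappa)$ when the mode is known.

Mangoubi and Vishnoi \cite[Section 4]{MV} ask whether the situation for $f\equiv0$ can be recovered. That is, is there a version of the Dikin walk, perhaps with a better barrier, whose running time is independent of $L$, $R$ and $\beta$? They also ask the weaker question of whether the dependence on $R$ can be made logarithmic. We answer both questions for Lipschitz $f$, for walks of the kind they study, and we determine what is possible for arbitrary algorithms.

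\section{Our results}

We count oracle calls and exact arithmetic operations on real numbers, and algorithms may draw uniform random reals. A distribution $\nu$ is $w$-warm if $\nu\le w\pi$. We write $B(\theta,t)$ for the Euclidean ball of radius $t$ at $\theta$, and $\log\log x$ stands for $\log\log(x+16)$. The letters $c,C$ denote positive absolute constants.

\begin{theorem}[Sampling with doubly logarithmic dependence on conditioning]\label{thm:main}
There is an algorithm with the following guarantee. Its inputs are $\delta\in(0,\frac12)$, $w\ge1$, $L,R>0$, a polytope $K=\{\theta:A\theta\le b\}$ with nonempty interior that lies in a ball of radius $R$, a value oracle for an $L$-Lipschitz convex function $f:K\to\R$, and one point drawn from a $w$-warm distribution. Its output has a law $\mu$ with $\|\mu-\pi\|_{\mathrm{TV}}\le\delta$. In expectation it uses
$$O(d\log\log(LR))+\poly\big(d,\log\tfrac w\delta\big)$$
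evaluations of $f$ and $O(d^2\log\log(LR))+m\cdot\poly(d,\log\frac w\delta)$ arithmetic operations. If $f$ is $\beta$-smooth and $\beta$ is given instead of $L$, the same bounds hold with $\beta R^2$ in place of $LR$.
\end{theorem}

The polynomials do not depend on $L$, $R$, $\beta$ or the inner radius of $K$. The first term is $O(d^2)$ unless $LR$ is doubly exponential in $d$. Nevertheless it cannot be removed, and it is optimal up to a factor $\log(2d)$.

\begin{theorem}[Lower bound for all algorithms]\label{thm:lower}
Let $d\ge1$, $K=[0,1]^d$, $R=\sqrt d$, and $\log L\ge C\log^2(2d)$. Suppose an algorithm samples within total variation error $\frac1{10}$ for every $L$-Lipschitz convex $f$ and every $3$-warm start. Then on some such input its expected number of queries is at least
$$c\,\frac{d\,\log\log(LR)}{\log(2d)}.$$
This holds even if each query also returns a subgradient.
\end{theorem}

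The algorithm of Theorem \ref{thm:main} is not a Dikin walk, and the next result explains why. A \emph{$k$-evaluation chain} is a randomized rule that takes $K$, $L$ and the current point, evaluates $f$ at up to $k$ adaptively chosen points, and outputs the next point. We require that $\pi$ be stationary for every $L$-Lipschitz convex $f$. The walks of \cite{NR,MV} are reversible $2$-evaluation chains. So is every Metropolis walk whose proposal is built from $K$, $L$ and $R$, whatever barrier or regularizer it uses.

\begin{theorem}[Lower bound for Dikin-type walks]\label{thm:chains}
Let $d\ge16$, $1\le k\le\frac d2-1$, $K=[0,1]^d$, $R=\sqrt d$ and $L>0$. For every $k$-evaluation chain there are an $L$-Lipschitz convex $f$ and a $4$-warm start from which reaching total variation error $\frac1{10}$ takes at least $cLR/\sqrt{kd^3}$ steps. If the chain is reversible, it takes at least $cL^2R^2/(kd^3)$ steps.
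\end{theorem}

Thus the term $L^2R^2$ in \cite{MV} is necessary for such walks, up to a factor polynomial in $d$.

\paragraph{A reduction to the well-conditioned case.}
Theorem \ref{thm:main} follows from a preconditioning result that can be placed in front of any sampler. For $\theta_0\in K$, set
$$F(z):=f(\theta_0+z)-f(\theta_0),\qquad S:=\{z:F(z)\le1\},$$
with $F(z):=+\infty$ when $\theta_0+z\notin K$. The set $S$ is a convex body containing $0$.

\begin{definition}
For $s\in(0,1]$, the point $\theta_0$ is \emph{$s$-central} if $-sS\subseteq S$. A convex function $G:\R^d\to\R\cup\{+\infty\}$ is \emph{$\kappa$-conditioned} if $G(0)=0$ and $B(0,1)\subseteq\{G\le1\}\subseteq B(0,\kappa)$.
\end{definition}

Centrality is affine invariant, and an $s$-central point lies in the interior of $K$.

\begin{theorem}[Preconditioning]\label{thm:round}
Given $s$ and an $s$-central point $\theta_0$, Algorithm \ref{alg:round} returns an invertible matrix $M$ such that $y\mapsto F(My)$ is $(8d^2/s^2)$-conditioned. The output is always correct. In expectation the algorithm uses
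$$O\big(d\log\log(LR)+d^2\log\tfrac{2d}s\big)$$
evaluations and $O(d^2\log\log(LR)+md^2\log\frac{2d}s)$ arithmetic operations.
\end{theorem}

The reduction is an exact change of variables. From a central point it therefore also preserves infinity-distance guarantees and estimates of the normalizing constant. Symmetric problems have a central point for free.

\begin{corollary}[Symmetric targets]
If $K=-K$ and $f$ is even, the bounds of Theorem \ref{thm:main} hold with $w=1$ and no initial point is needed.
\end{corollary}

Indeed, the origin is then $1$-central. For comparison, the oracle rounding algorithm for symmetric bodies in \cite{Cauchy} uses a number of queries that is linear in the logarithm of the aspect ratio.

\paragraph{Comparison to earlier techniques.}
Algorithm \ref{alg:round} is the barycentric spanner algorithm of Awerbuch and Kleinberg \cite{AK}, run on the polar of $S$. Rounding by determinant-increasing exchanges goes back to Lenstra \cite{Len}. Searching on a logarithmic scale along a line is the idea behind the one-dimensional result of \cite{CGLLR}. Obtaining a subgradient from finite differences at a random point is due to Lee, Sidford and Vempala \cite{LSV}. The new observation is that a warm start allows these tools to be combined so that only $d$ line searches ever see the condition number. The instances in Theorem \ref{thm:lower} use nested intervals in the style of Nemirovski and Yudin \cite{NY}, arranged so that a warm point carries no information about their depth.

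\paragraph{What is not improved.}
We do not improve the dependence on $d$ for well-conditioned targets, where we call an existing sampler. Theorem \ref{thm:main} counts operations on exact reals and makes no claim about bit complexity. For non-symmetric targets it needs a warm or central point, as it must by \cite{CDLLN}.

\section{Overview of the proof of Theorem \ref{thm:main}}

\paragraph{Where the logarithm comes from.}
A cutting-plane method encloses $S$ in an ellipsoid and shrinks the ellipsoid's volume by a bounded factor per cut. The initial volume can be too large by a factor $(LR)^d$, so this can take $d\log(LR)$ cuts. If we only know the mode, there is little choice: $S$ may be a thin spike with the mode at its tip, and almost every ray from the mode leaves $S$ at once.

\paragraph{A warm point is central.}
A typical point is not at the tip of a spike. With probability $1-\delta$, a warm point is $s$-central with $1/s=\poly(dw/\delta)$ (Lemma \ref{lem:central}). A one-sided inequality $g^\top z\le1$ on $S$ then implies the two-sided bound $|g^\top z|\le1/s$.

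\paragraph{One cut can fix one direction.}
Along any ray from $\theta_0$, there are only $O(\log(LR))$ dyadic scales at which $f$ can first rise by $1$. Binary search over these scales takes $O(\log\log(LR))$ evaluations. A subgradient taken at the right scale gives a functional $g$ that is at most $1$ on $S$ and equals $\frac14$ at a known point of $S$ (Lemma \ref{lem:cut}). By centrality, this determines the width of $S$ in direction $g$ up to a factor $O(1/s)$, however small that width is.

\paragraph{Only $d$ cuts are expensive.}
We choose each new ray in the kernel of the functionals found so far. After $d$ cuts, the functionals and their witnesses form a triangular matrix with constant diagonal. This determines the volume of $S$ up to a factor $(O(d)/s)^d$, in which $L$ and $R$ no longer appear. Ordinary exchanges, each of which at least doubles a determinant, finish the rounding in $O(d\log(2d/s))$ further cuts.

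\section{Algorithm}

Let $a_i^\top$ be the rows of $A$, and let $\sigma_i:=b_i-a_i^\top\theta_0>0$ be the slacks at $\theta_0$. Set
$$\rho:=\min_i\frac{\sigma_i}{\|a_i\|_1},\qquad h:=\min\Big(\frac\rho8,\frac1{8Ld}\Big),\qquad \eta:=\frac{h}{1+16dLR}.$$
The cube $\theta_0+[-\rho,\rho]^d$ lies in $K$. These three numbers serve only as step sizes and do not affect the number of operations. A test of membership in $S$ costs at most one evaluation of $f$.

\begin{algorithm}[h]
\caption{$\mathrm{Cut}(u,\bar t)$}\label{alg:cut}
\KwIn{$u\ne0$, and either $\bar t=\infty$ or a number $\bar t>0$ with $\bar tu\notin S$.}
Set $t_K\leftarrow\max\{t:\theta_0+tu\in K\}$, and let $i$ be a constraint attaining it\;
\lIf{$\frac14t_Ku\in S$}{return $\tau=\frac14t_K$ and $g=a_i/\sigma_i$}\label{line:facet}
Set $t_0\leftarrow\min(\frac14t_K,\bar t)$\;
Find the integer $k\ge0$ with $2^{-k}t_0u\notin S$ and $2^{-k-1}t_0u\in S$, by doubling $k$ and then bisecting\;\label{line:search}
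Set $\tau\leftarrow2^{-k-1}t_0$ and $p\leftarrow4\tau u$\;
\Repeat{$\sum_j(D_j^+-D_j^-)\le\frac1{8R}$}{
Sample $q$ uniformly from $p+[-h,h]^d$\;
Set $D_j^\pm\leftarrow\pm(F(q\pm\eta e_j)-F(q))/\eta$ for $j=1,\dots,d$\;}
Return $\tau$ and $g=D^+/(p^\top D^+)$\;
\end{algorithm}

\begin{algorithm}[h]
\caption{Rounding from a central point}\label{alg:round}
\KwIn{$A,b,L,R,s$, the oracle for $f$, and an $s$-central point $\theta_0$.}
Set $\Gamma\leftarrow\frac1{2R}I_d$. Throughout, $u_j$ denotes column $j$ of the current $\Gamma^{-1}$\;
\For{$j=1,\dots,d$}{
Set $(\tau,g)\leftarrow\mathrm{Cut}(u_j,\infty)$ and replace row $j$ of $\Gamma$ by $g^\top$\;}
\While{there is a $j$ with $\frac18u_j\notin S$}{
Set $(\tau,g)\leftarrow\mathrm{Cut}(u_j,\frac18)$ and replace row $j$ of $\Gamma$ by $g^\top$\;}
Return $M=\frac s{8d}\Gamma^{-1}$\;
\end{algorithm}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Bounding the centrality of a warm start}

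\begin{lemma}\label{lem:central}
Let $\gamma\in(0,1)$ and $D:=2d+2\log\frac1\gamma$. With probability at least $1-3\gamma$, a point $\theta_0\sim\pi$ is $s$-central for
$$s:=\frac{\gamma}{(d+D+1)(d+1)(D+1)}.$$
\end{lemma}

\begin{proof}
Shift $f$ so that its minimum is $0$, attained at $\theta^\star$. By convexity, $f(\frac{\theta+\theta^\star}2)\le\frac12f(\theta)$. A change of variables then gives $\int_Ke^{-f/2}\le2^d\int_Ke^{-f}$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\pi(f>D)\le2^de^{-D/2}\le\gamma .
\end{equation}

Let $\mathcal B:=\{\theta\in K:f(\theta)\le D+1\}$ and let $x$ be its centroid. Set $\varepsilon:=\gamma/(d+D+1)$ and $\mathcal B_\varepsilon:=(1-\varepsilon)\mathcal B+\varepsilon x$. For $y\in\mathcal B$ we have $f((1-\varepsilon)y+\varepsilon x)\le f(y)+\varepsilon(D+1)$. Therefore
\begin{equation}\label{eq:shrink}
\pi(\mathcal B_\varepsilon)\ge(1-\varepsilon)^de^{-\varepsilon(D+1)}\pi(\mathcal B)\ge(1-\gamma)^2\ge1-2\gamma .
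\end{equation}
By \eqref{eq:tail} and \eqref{eq:shrink}, with probability at least $1-3\gamma$ we have both $f(\theta_0)\le D$ and $\theta_0\in\mathcal B_\varepsilon$. The first condition gives $\theta_0+S\subseteq\mathcal B$. The second gives $\theta_0+\varepsilon(\mathcal B-x)\subseteq\mathcal B$.

The centroid of a convex body satisfies $-(\mathcal B-x)\subseteq d(\mathcal B-x)$, so $\mathcal B-\mathcal B\subseteq(d+1)(\mathcal B-x)$. If $z\in S$, then $-z\in\mathcal B-\mathcal B$, and hence $\theta_0-\frac{\varepsilon}{d+1}z\in\mathcal B$. This means that $F(-\frac\varepsilon{d+1}z)\le D+1$. Since $F$ is convex and $F(0)=0$, dividing the argument by $D+1$ gives $F(-sz)\le1$.
\end{proof}

\subsection{Bounding the cost of a cut}

\begin{lemma}\label{lem:cut}
Let $\theta_0$ be an interior point of $K$. Algorithm \ref{alg:cut} returns $\tau\in(0,\bar t)$ and $g\in\R^d$ such that
$$\tau u\in S,\qquad g^\top(\tau u)=\tfrac14,\qquad g^\top z\le1\quad\text{for all }z\in S.$$
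It uses $O(d+\log(k+2))$ evaluations in expectation, where $k$ is the integer found in Line \ref{line:search}, and $k:=0$ if that line is not reached. Moreover, $2^k\le\max(1,LR)$.
\end{lemma}

\begin{proof}
Suppose the algorithm returns in Line \ref{line:facet}. Then $g^\top z\le1$ is constraint $i$ of $K-\theta_0$, and it is tight at $t_Ku=4\tau u$. This proves the claim in that case.

Otherwise $t_0u\notin S$. The set $\{t\ge0:tu\in S\}$ is an interval containing a neighborhood of $0$ in $[0,\infty)$, so $k$ exists and is unique. The search takes $O(\log(k+2))$ evaluations, and the powers of $2$ it needs are obtained by repeated squaring. The point $2\tau u$ lies in $K-\theta_0$ but not in $S$, so $F(2\tau u)>1$. The Lipschitz bound gives $2\tau\|u\|_2>1/L$. Since $t_0\|u\|_2\le R$, we get $2^k=t_0/(2\tau)\le LR$.

By convexity, $F(p)\ge2F(2\tau u)>2$. Also $4\tau\le t_K/2$, so the cube $p+[-\frac\rho2,\frac\rho2]^d$ lies in $K-\theta_0$. All points queried in the loop lie in the interior of this cube.

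\emph{The number of repetitions.} Fix $j$ and all coordinates of $q$ other than $q_j=p_j+t$, and write $D_j^+=\Delta(t)$. Then $|\Delta|\le L$ and $D_j^-=\Delta(t-\eta)$. The integral telescopes:
$$\frac1{2h}\int_{-h}^h\big(\Delta(t)-\Delta(t-\eta)\big)\,dt=\frac1{2h}\Big(\int_{h-\eta}^h\Delta-\int_{-h-\eta}^{-h}\Delta\Big)\le\frac{L\eta}h .$$
Each difference $D_j^+-D_j^-$ is nonnegative by convexity, and their sum has expectation at most $dL\eta/h\le\frac1{16R}$. So each repetition succeeds with probability at least $\frac12$. It costs $2d+1$ evaluations.

\emph{Correctness of the cut.} Let $v$ be a subgradient of $F$ at the accepted point $q$. Then $\|v\|_2\le L$ and $D_j^-\le v_j\le D_j^+$ for all $j$. Hence $\|D^+-v\|_2\le\frac1{8R}$. Every $z\in K-\theta_0$ has norm at most $2R$, so
\begin{equation}\label{eq:err}
|(D^+-v)^\top z|\le\tfrac14\qquad\text{for all }z\in K-\theta_0 .
\end{equation}
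Since $\|q-p\|_2\le\frac1{8L}$, we have $F(q)\ge2-\frac18$ and $v^\top q\le v^\top p+\frac18$. For $z\in S$, the subgradient inequality now gives
$$v^\top z\le v^\top q+1-F(q)\le v^\top p-\tfrac34 .$$
Applying \eqref{eq:err} at $z$ and at $p$ yields $z^\top D^+\le p^\top D^+-\frac14$. Taking $z=0$ shows that $p^\top D^+>0$. Thus $g^\top z\le1$ on $S$ and $g^\top p=1$, as required.
\end{proof}

\subsection{Bounding the number of cuts}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Every row $g^\top$ of $\Gamma$ satisfies $g^\top z\le1$ on $S$. This holds initially because $S\subseteq B(0,2R)$, and it is preserved by Lemma \ref{lem:cut}. Since $-sS\subseteq S$, at all times we have
\begin{equation}\label{eq:box}
\|\Gamma z\|_\infty\le1/s\qquad\text{for all }z\in S.
\end{equation}
Replacing row $j$ by $g^\top$ multiplies $\det\Gamma$ by $g^\top u_j=\frac1{4\tau}$. In particular, $\Gamma$ stays invertible.

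\emph{The first loop.} Let $z_j:=\tau u_j\in S$ be the point found in iteration $j$, and let $Z$ be the matrix with columns $z_1,\dots,z_d$. The vector $z_j$ is orthogonal to rows $1,\dots,j-1$ of $\Gamma$, and these rows do not change again in this loop. So at the end of the loop, $\Gamma Z$ is triangular with diagonal entries $\frac14$, and $|\det(\Gamma Z)|=4^{-d}$. By Lemma \ref{lem:cut}, the loop costs $O(d\log\log(LR)+d^2)$ evaluations in expectation.

\emph{The second loop.} By \eqref{eq:box} and Hadamard's inequality, $|\det(\Gamma Z)|\le(d/s)^d$ at all times. Hence $|\det\Gamma|$ grows by a factor of at most $(4d/s)^d$ during the second loop. Each iteration has $\tau\le2^{-k}/8$, so it multiplies the determinant by at least $2^{k+1}$. Summing over the iterations,
$$\sum(k+1)\le d\log_2(4d/s).$$
An iteration spends $d$ evaluations on the loop condition and $O(d+k+1)$ in expectation on the cut. The second loop therefore costs $O(d^2\log\frac{2d}s)$ evaluations in expectation.

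\emph{The output.} At termination $\frac18u_j\in S$ for every $j$. By centrality and convexity, $\pm\frac s8u_j\in S$. If $\|y\|_2\le1$, then $\|y\|_1\le d$, and so
$$My=\sum_j\frac{y_j}d\cdot\frac s8u_j\in S.$$
Conversely, if $My\in S$, then \eqref{eq:box} gives $\|y\|_\infty\le8d/s^2$. Hence $\|y\|_2\le8d^2/s^2$.

\emph{Arithmetic.} We maintain $\Gamma^{-1}$ and $A\Gamma^{-1}$ by rank-one updates, at cost $O(md)$ per cut; note that $m>d$ because $K$ is bounded. These matrices give $t_K$, and all $d$ tests of membership in $K$ in the loop condition, in $O(md)$ operations. Every other query point is known to lie in $K$ and takes $O(d)$ operations to form.
\end{proof}

\subsection{Completing the proof}

We use the following known result as a black box.

\begin{fact}[\cite{LV06}; see also \cite{KV25}]\label{fact}
Given $\kappa$, $\delta$ and a value oracle for a $\kappa$-conditioned function $G$, one can sample from the density proportional to $e^{-G}$ within total variation error $\delta$ using $\poly(d,\log\frac\kappa\delta)$ evaluations and arithmetic operations.
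\end{fact}

The cited algorithms ask for a ball in a low sublevel set and a bound on the second moment. Both are available here. Convexity gives $G\ge-\kappa$ everywhere and $G(y)\ge\|y\|_2/\kappa$ outside $B(0,\kappa)$, so the second moment is $\poly(d,\kappa)$. The ellipsoid method \cite{GLS} finds $y^\star$ with $G(y^\star)\le\inf G+1$ in $\poly(d,\log\kappa)$ operations. With $\lambda=1/(\kappa+1)$, we then have $G\le\inf G+2$ on $B((1-\lambda)y^\star,\lambda)$. Faster samplers for this class, such as those obtained from \cite{LPST,KV26}, can be substituted directly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s$ from Lemma \ref{lem:central} with $\gamma=\delta/(6w)$, so that $\log\frac1s=O(\log\frac{dw}\delta)$. The warm point is $s$-central except with probability at most $3\gamma w=\delta/2$.

Run Algorithm \ref{alg:round}. Apply Fact \ref{fact} to $G(y)=F(My)$ with $\kappa=8d^2/s^2$ and error $\delta/2$, and output $\theta_0+My$. Each evaluation of $G$ costs at most one evaluation of $f$ and $O(md)$ operations. Conditioned on any $s$-central $\theta_0$ and on $M$, the output is within $\delta/2$ of $\pi$. The total error is therefore at most $\delta$.

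To keep the cost bounded when $\theta_0$ is not central, stop and output $\theta_0$ if the determinant grows by more than $(4d/s)^d$ in the second loop, or if the sampler exceeds its budget.

\emph{Smooth $f$.} Forward differences at $\theta_0$ with step $\min(\rho,\frac1{4\beta Rd})$ give a vector $v_0$ with $\|v_0-\nabla f(\theta_0)\|_2\le\frac1{8R}$. Then $L:=\|v_0\|_1+\frac1{8R}+2\beta R$ is a Lipschitz bound, which we use in $h$ and $\eta$. For $z\in K-\theta_0$,
$$v_0^\top z-\tfrac14\le F(z)\le v_0^\top z+\tfrac14+\tfrac\beta2\|z\|_2^2 .$$
In the first loop, call $\mathrm{Cut}$ with $\bar t=2/(v_0^\top u_j)$ if $v_0^\top u_j>0$, and with $\bar t=\infty$ otherwise. The left inequality shows that this is a valid input. The right inequality shows that $tu_j\in S$ whenever $t\le\min(t_0/8,\,1/(\sqrt\beta\|u_j\|_2))$. Hence $2^k\le\max(8,\sqrt\beta R)$, and the rest of the proof is unchanged.
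\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We hide one length scale in each coordinate. A correct sampler must identify a constant fraction of these scales. The starting point reveals nothing about them, and each query reveals only $O(\log(2d))$ bits.

\subsection{The instances}

Let $n$ be the largest integer with $L(2^{14}d)^{-n}\ge400d$. If $C$ is large enough, then $n\ge\max(64,\sqrt{\log L})$.

For $x\in[0,1)$, let $I_\ell(x)$ be the interval of the form $[r64^{-\ell},(r+1)64^{-\ell})$, with $r$ an integer, that contains $x$. Let $I_\ell^+(x)$ be its closure extended by $64^{-\ell}/(100d)$ on each side. The extended intervals are nested. Set $M_\ell:=L(256d)^{-\ell}$, so that $M_\ell64^{-\ell}\ge400d$ for all $\ell\le n$.

Draw $J$ uniformly from $\{1,\dots,n\}^d$ and, independently, $x$ uniformly from $[0,1)^d$. Define
$$f(\theta):=\max_{1\le i\le d}\ \max_{1\le\ell\le J_i}\ M_\ell\,\dist\big(\theta_i,I_\ell^+(x_i)\big),\qquad Q:=\prod_{i=1}^dI_{J_i}(x_i).$$
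The function $f$ is convex and $L$-Lipschitz, and it vanishes on $Q$. It is determined by $Q$. Conditioned on $Q$, the point $x$ has the uniform law $U_Q$ on $Q$. We give $x$ to the algorithm as its starting point.

\begin{lemma}\label{lem:warm}
We have $U_Q\le1.03\,\pi$ and $\|\pi-U_Q\|_{\mathrm{TV}}\le0.03$.
\end{lemma}

\begin{proof}
Using only the level $\ell=J_i$ in each coordinate,
$$\vol\{f\le t\}\le\vol(Q)\Big(1+\frac1{50d}+\frac t{200d}\Big)^d\le\vol(Q)\,e^{1/50+t/200}.$$
Hence $\int_Ke^{-f}=\int_0^\infty e^{-t}\vol\{f\le t\}\,dt\le1.03\,\vol(Q)$. Both claims follow because $f=0$ on $Q$.
\end{proof}

\subsection{Bounding the information in a query}

As its subgradient, the oracle returns $0$ if $f(y)=0$. Otherwise it returns the gradient of the maximizing term with the lexicographically first index $(i,\ell)$.

\begin{lemma}\label{lem:answers}
For fixed $x$ and a fixed query $y$, the oracle has at most $2d+1$ possible answers as $J$ varies.
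\end{lemma}

\begin{proof}
Fix $i$, and let $\ell_i$ be the first level with $y_i\notin I_{\ell_i}^+(x_i)$. Earlier levels contribute $0$, and if there is no such level then coordinate $i$ contributes $0$. Put $\Delta:=\dist(y_i,I_{\ell_i+1}^+(x_i))$. The extension shrinks from one level to the next, so
$$\Delta\ge\frac{64^{-\ell_i}-64^{-\ell_i-1}}{100d}\ge\frac{64^{-\ell_i}}{200d}.$$
For $\ell>\ell_i+1$, the interval $I_\ell^+(x_i)$ lies in $I_{\ell_i+1}^+(x_i)$, which has length at most $64^{-\ell_i}$. Therefore
$$M_\ell\,\dist\big(y_i,I_\ell^+(x_i)\big)\le\frac{M_{\ell_i+1}}{256d}\big(\Delta+64^{-\ell_i}\big)<M_{\ell_i+1}\Delta .$$
So a positive maximum is attained only at an index $(i,\ell_i)$ or $(i,\ell_i+1)$. Given $x$ and $y$, that index determines both the value and the subgradient.
\end{proof}

\subsection{Recovering the scales from a sample}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
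Let $\theta$ be the output. Define $\hat J_i$ to be the integer $\ell$ with $64^{-\ell-1}<|\theta_i-x_i|\le64^{-\ell}$, and set $\hat J_i=0$ if $\theta_i=x_i$.

Fix $Q$ and $i$, and let $I$ be the $i$th side of $Q$. Condition on $x_i$ lying in the left half of $I$. By Lemma \ref{lem:warm} this start is $3$-warm, so the law of $\theta$ is within $0.13$ of $U_Q$. Thus, with probability at least $\frac12-\frac1{64}-0.13>\frac13$, the coordinate $\theta_i$ lies in $I$ and exceeds the midpoint of $I$ by more than $|I|/64$. In that case $\hat J_i=J_i$. The right half is symmetric, so $\Pr(\hat J_i=J_i)\ge\frac13$.

By Fano's inequality and $n\ge64$, the mutual information satisfies
$$I(J_i;\hat J_i)\ge\tfrac13\log n-\log2\ge\tfrac16\log n.$$
The $J_i$ are independent, so $I(J;\hat J)\ge\frac d6\log n$.

Let $\omega$ be the internal randomness of the algorithm, $T$ its number of queries, and $\mathcal A$ the sequence of answers. The pair $(x,\omega)$ is independent of $J$, and $\hat J$ is a function of $(x,\omega,\mathcal A)$. For fixed $(x,\omega)$, Lemma \ref{lem:answers} shows that the possible sequences $\mathcal A$ are the leaves of a tree with branching at most $2d+1$. The source coding bound gives
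$$\tfrac d6\log n\le I(J;\mathcal A\mid x,\omega)\le H(\mathcal A\mid x,\omega)\le\E[T]\,\log(2d+1).$$
Finally, $\log n\ge c\log\log(LR)$. So for some $Q$, the expected number of queries from the start $U_Q$ is as claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:chains}}

We concentrate $\pi$ near a random line. With $k$ evaluations, a chain cannot find the direction of the line, so it can only take short steps along it.

Draw $x$ uniformly from $K$ and $v$ uniformly from the unit sphere. Draw $\zeta\in v^\perp$ with density proportional to $e^{-L\|\zeta\|_2}$. Let $\Lambda$ be the line through $x-\zeta$ with direction $v$, and set $f:=L\cdot\dist(\cdot,\Lambda)$. Write $\Pi$ for the orthogonal projection onto $v^\perp$, and parametrize $\Lambda$ by $v$ and the offset $a=\Pi x-\zeta$. Given $(v,a)$, the density of $x$ on $K$ is proportional to $e^{-L\|\Pi x-a\|_2}$. That is, $x\sim\pi$ conditioned on the instance. Let $x+\xi$ be the result of one step of the chain from $x$.

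\subsection{Bounding the step size}

\begin{lemma}\label{lem:step}
$\E(v^\top\xi)^2\le Ckd/L^2$.
\end{lemma}

\begin{proof}
A query at $x+y$ returns
$$L\sqrt{\|\zeta\|_2^2+2\zeta^\top y+\|y\|_2^2-(v^\top y)^2}.$$
Condition on $x$, on $\|\zeta\|_2$ and on the randomness of the chain. Then $(v,\zeta/\|\zeta\|_2)$ is a uniformly random orthonormal pair.

Orthonormalize the $k$ query displacements followed by $\xi$, padding if necessary, to obtain vectors $r_1,\dots,r_{k+1}$. Each $r_j$ is a function of the inner products of $v$ and $\zeta$ with $r_1,\dots,r_{j-1}$. Given these inner products, the law of $(v,\zeta)$ is invariant under rotations that fix $r_1,\dots,r_{j-1}$. By induction, $(v^\top r_j)_{j\le k+1}$ is distributed as the first $k+1$ coordinates of a uniform unit vector. Hence $\alpha:=\sum_j(v^\top r_j)^2$ has the $\mathrm{Beta}(a_1,a_2)$ law with $a_1=\frac{k+1}2$ and $a_2=\frac{d-k-1}2\ge\frac d4\ge4$. In particular,
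$$\E\Big(\frac\alpha{1-\alpha}\Big)^2=\frac{a_1(a_1+1)}{(a_2-1)(a_2-2)}\le\frac{Ck^2}{d^2}.$$

Since $\xi$ lies in the span of the $r_j$, we have $(v^\top\xi)^2\le\alpha\|\xi\|_2^2$. Equivalently,
$$(v^\top\xi)^2\le\frac\alpha{1-\alpha}\|\Pi\xi\|_2^2.$$
By stationarity, $\dist(x+\xi,\Lambda)$ has the same law as $\dist(x,\Lambda)=\|\zeta\|_2$. Moreover, $L\|\zeta\|_2$ has the Gamma law with shape $d-1$. The triangle inequality then gives $\E\|\Pi\xi\|_2^4\le16\,\E\|\zeta\|_2^4\le Cd^4/L^4$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Bounding the mixing time}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Let $\sigma^2$ be the variance of $v^\top\theta$ under $\pi$. The function $f$ is constant in direction $v$. So, given the instance and $\Pi x$, the point $x$ is uniform on a chord of $K$. Since $x$ is uniform in the cube and independent of $v$,
$$\Pr(x+tv\notin K)\le t\,\E\|v\|_1\le t\sqrt d .$$
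The chord therefore has length at least $\frac1{2\sqrt d}$ with probability at least $\frac12$, and $\E\sigma^2\ge\frac1{96d}$. Comparing with Lemma \ref{lem:step} and using $R^2=d$, there is an instance for which
\begin{equation}\label{eq:ratio}
\sigma^2\ge\frac{cL^2R^2}{kd^3}\,\mathcal E,\qquad\text{where }\mathcal E:=\E\big[(v^\top\xi)^2\mid v,a\big].
\end{equation}
Fix this instance.

The law of $v^\top\theta$ is log-concave, so its density is at most $1/\sigma$ \cite[Lemma 5.5]{LV07}. Its first and third quartiles are therefore at least $\sigma/2$ apart. Start the chain from $\pi$ conditioned on the lowest quarter of the values of $v^\top\theta$. This start is $4$-warm. If the error after $T$ steps is at most $\frac1{10}$, the chain is then in the highest quarter with probability at least $0.15$. For the stationary chain $\theta_0,\theta_1,\dots$, this implies
$$\E\big(v^\top(\theta_T-\theta_0)\big)^2\ge\tfrac14\cdot0.15\cdot\tfrac{\sigma^2}4 .$$
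By the triangle inequality, the left side is at most $T^2\mathcal E$. For a reversible chain it is at most $T\mathcal E$, by the spectral theorem and the inequality $1-\lambda^T\le T(1-\lambda)$ for $\lambda\in[-1,1]$. Both claims now follow from \eqref{eq:ratio}.
\end{proof}

\section{Open problems}

Theorems \ref{thm:main} and \ref{thm:lower} differ by a factor $\log(2d)$ in the coefficient of $\log\log(LR)$, and we do not know which is correct. Theorem \ref{thm:chains} leaves open how the mixing time trades off against the number of evaluations per step beyond $d/2$. Finally, our lower bound uses the fact that only one warm point is given. It would be interesting to know how the cost of conditioning decreases with each additional independent point.

\end{document}
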